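\documentclass[12pt]{amsart}
\usepackage{amssymb}

\def\M{{\mathsf M}}
\def\cs{{\mathcal S}}
\def\cq{{\mathcal Q}}
\def\crr{{\mathcal R}}
\def\co{{\mathcal O}}
\def\cc{{\mathbb C}}
\def\PP{{\mathbb P}}
\def\Sch{{\mathbb S}}
\def\e{{\mathsf e}}
\def\h{{\mathsf h}}
\def\f{{\mathsf f}}
\def\s{{\mathsf s}}
\def\y{{\mathsf y}}
\def\rh{\widetilde{H}}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Hom}{Hom}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}

\begin{document}

\title[Bottom homology]{Bottom homology of hypergraph matching complexes and syzygies of Veronese varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the homology, over $\cc$, of the $p$-uniform hypergraph matching complex $\M_p(n)$. A conjecture of Ein and Lazarsfeld on Veronese syzygies predicts, for each $j$, the least $k$ such that $\rh_{k-1}(\M_p(kp+j))\neq 0$. We prove this prediction for all $p$ when $j=2p-1$ and when $j=3p-3$, the least values being $2p-1$ and $\binom{p+2}{2}-3$. This gives sharp vanishing theorems for syzygies on projective spaces of arbitrary dimension. We also determine the representation of the symmetric group on every homology group of $\M_p(mp+t)$ when $0<t<p$ and $m\le 2t+1$, and give applications to Quillen complexes and Segre--Veronese varieties.
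\end{abstract}

\maketitle

\section{Introduction}

The aim of this paper is to locate the lowest nonvanishing homology of some hypergraph matching complexes and to identify the representations of symmetric groups that occur in their homology. J.~Shareshian and M.~Wachs showed in \cite{SW} that these representations control the homology of Quillen complexes of symmetric groups in small codimension. They also control the syzygies of Veronese varieties. All vector spaces and homology groups below are over $\cc$.

We begin with the definitions and some history. Fix an integer $p\ge 2$, not necessarily prime. The {\it hypergraph matching complex} $\M_p(n)$ has as its faces the collections of pairwise disjoint $p$-subsets of $[n]$. It is convenient to index its homology by the number $k$ of hyperedges in a face and the number $j$ of points left uncovered. So, for $k,j\ge 0$, we set
\[
H_{k,j}:=\rh_{k-1}(\M_p(kp+j)).
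\]
By a theorem of D.~Karaguezian, V.~Reiner and Wachs \cite{KRW}, if $j=qp+b$ then $H_{k,j}$ corresponds under Schur--Weyl duality to the Koszul cohomology group $K_{k,q}(\PP^N,\co(b);\co(p))$. In particular, $H_{k,j}=0$ if and only if this group of syzygies vanishes for every $N$.

The first question to ask is which $H_{k,j}$ are nonzero. Write $j=a(p-1)+r$ with $0\le r<p-1$, and set
\[
\kappa(j):=\binom{p+a}{a}-\binom{p+a-r-1}{a}-a.
\]
Work of L.~Ein and R.~Lazarsfeld \cite{EL}, extended by Ein, D.~Erman and Lazarsfeld \cite{EEL}, shows that $H_{k,j}\ne 0$ whenever $j\ge 1$ and $k\ge\kappa(j)$. These authors conjecture that the bound is optimal (see Conjecture \ref{elcon}). For $p=2$ this follows from S.~Bouc's computation \cite{Bo} of the homology of graph matching complexes. For general $p$, the vanishing theorem of M.~Green \cite{Gr} and the connectivity theorem of C.~Athanasiadis \cite{At} each give $H_{k,j}=0$ for $k\le j-p$, which proves the conjecture for $j\le 2p-2$. For $j\ge 2p-1$, W.~Bruns, A.~Conca and T.~R\"omer \cite{BCR1} improved the range to $k\le j-p+1$. The case $j=2p$ had been conjectured earlier by G.~Ottaviani and R.~Paoletti \cite{OP}, and T.~Vu \cite{Vu} settled the cases $j\le 6$ for $p=3$ with the aid of a computer. For fixed $N,q,b$ and large $p$, J.~Park \cite{Pa} proved that syzygies vanish in a range of the predicted order $p^{q-1}$. His constants depend on $N$, while the study of $\M_p(n)$ requires all $N$ at once.

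We prove two vanishing theorems. If $H_{k,j}\neq 0$ then
\begin{align*}
k&\ge 2(j-p)+1 &&\text{when } j\ge 2p-1,\\
k&\ge \tfrac12(j-2p+3)(p+3)-2 &&\text{when } j\ge 2p+1
\end{align*}
(see Corollary \ref{van1} and Theorem \ref{van2}). The first bound is attained at $j=2p-1$ and, for $p\ge4$, the second is attained at $j=3p-3$. We thereby obtain our main result, Theorem \ref{main}, which says that for every $p$,
\[
H_{k,2p-1}\ne 0\iff k\ge 2p-1,\qquad
H_{k,3p-3}\ne 0\iff k\ge \binom{p+2}{2}-3.
\]
These are the cases $(q,b)=(1,p-1)$ and $(2,p-3)$ of the conjecture. We do not prove the conjecture for all $j$.

The key step is taken in Section \ref{schur}. There we pass to weight spaces in a Schur complex of a generic matrix, and so obtain a complex of free modules which approximates the linear part of the resolution of a Veronese module. Its homology is given by plethysm coefficients, and it accounts for all the nonlinear syzygies (see Theorem \ref{compare}). The vanishing of some of these coefficients gives the first bound. The shapes of the partitions involved also show that if $k$ is small, then every Specht module in $H_{k,j}$ has a long first row. In Section \ref{bottom} we use the family of all hyperplanes to turn this information on first rows into the second bound.

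The same complex yields representations. Shareshian and Wachs conjectured a formula for the top homology of $\M_p(n)$ when $n\equiv 1\bmod p$ and proved it for $p=3$. The corresponding linear syzygies were later described for all $p$ by C.~Raicu \cite{Ra}. In Section \ref{hom} we find the representation of $S_n$ on every homology group of $\M_p(n)$ when $n=mp+t$ with $0<t<p$ and $m\le 2t+1$ (see Theorem \ref{formula}). For $m\le t+1$ only one homology group is nonzero, and the Hopf trace formula determines it. In the rest of the range two groups are nonzero, unless $t=p-1$, and we separate them. We finish with consequences for Quillen complexes and Segre--Veronese varieties.

\section{Preliminaries: Notation and known results}\label{prelim}

We refer to \cite{Mac} for symmetric functions and to \cite{We} for Schur functors and Schur complexes. The elementary, complete homogeneous and Schur functions are written $\e,\h,\s$, and plethysm is written with square brackets. For a partition $\lambda$, we denote by $\lambda'$ its conjugate, by $l(\lambda)$ its number of parts, by $\cs^\lambda$ the Specht module and by $\Sch_\lambda$ the Schur functor. The Frobenius characteristic $\ch$ sends $\cs^\lambda$ to $\s_\lambda$.

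Let $V$ be a vector space of finite dimension $v\ge2$. Set $W=\Sym^pV$ and $R=\Sym W$, with $W$ in degree one. Let $K_{k,j}(V)$ be the homology at the middle of the Koszul complex
\[
\textstyle\bigwedge^{k+1}W\otimes\Sym^{j-p}V\rightarrow\bigwedge^{k}W\otimes\Sym^{j}V\rightarrow\bigwedge^{k-1}W\otimes\Sym^{j+p}V,
\]
negative powers being zero. For $t\ge 0$, let $E_t$ be the graded $R$-module whose component of degree $m\ge 0$ is $\Sym^{t+mp}V$. Then
\begin{equation}\label{tor}
K_{k,t+qp}(V)=\Tor^R_k(E_t,\cc)_{k+q}\qquad\text{for } q\ge 1.
\end{equation}

\begin{theorem}[{\cite[Theorem 5.3]{KRW}}]\label{krw}
If $l(\lambda)\le\dim V$, then the multiplicity of $\Sch_\lambda V$ in $K_{k,j}(V)$ equals that of $\cs^\lambda$ in $H_{k,j}$.
\end{theorem}

We will use this result freely, taking $\dim V$ as large as needed. The next two theorems are the known vanishing and nonvanishing results. The second is obtained from the nonvanishing theorem for $\PP^N$ in \cite{EEL} by letting $N$ grow.

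\begin{theorem}[Athanasiadis \cite{At}]\label{athan}
If $k\le j-p$ then $H_{k,j}=0$.
\end{theorem}

\begin{theorem}[Ein--Erman--Lazarsfeld \cite{EEL}]\label{eel}
If $j\ge 1$ and $k\ge\kappa(j)$ then $H_{k,j}\ne 0$.
\end{theorem}

Finally, we recall Bott's theorem (see \cite[Corollary 4.1.9]{We}). Let $U$ be a vector space of dimension $u$, let $G$ be the Grassmannian of its $w$-dimensional quotients, and let
\[
0\rightarrow\crr\rightarrow U\otimes\co_G\rightarrow\cq\rightarrow 0
\]
be the tautological sequence.

\begin{theorem}[Bott]\label{bott}
Let $\sigma\in{\mathbb Z}^w$ and $\tau\in{\mathbb Z}^{u-w}$ be weakly decreasing, and let $\gamma$ be their concatenation. If two of the numbers $\gamma_i-i$ are equal, then $\Sch_\sigma\cq\otimes\Sch_\tau\crr$ has no cohomology. Otherwise, let $(\nu_i-i)$ be the decreasing rearrangement of $(\gamma_i-i)$, and let $\iota$ be the number of pairs $i<i'$ with $\gamma_i-i<\gamma_{i'}-i'$. Then the only nonzero cohomology group is
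\[
H^\iota(G,\Sch_\sigma\cq\otimes\Sch_\tau\crr)=\Sch_\nu U.
\]
\end{theorem}

\section{Relating the homology of the hypergraph matching complex to that of a Schur complex}\label{schur}

Fix $t\ge 1$. For a finite dimensional vector space $U$, set $A(U)=\Sym(V\otimes U)$. This is the coordinate ring of $\Hom(U,V^*)$, so there is a generic map
\[
A(U)\otimes U\rightarrow A(U)\otimes V^*,
\]
which we regard as a complex in homological degrees $1$ and $0$. Let $\rho$ be the rectangular partition $(t^{v-1})$. Define $L(U)$ to be the Schur complex of shape $\rho$ of this map (see \cite{ABW}), tensored with $(\det V)^{t}$. For $\mu\subseteq\rho$ we have $\Sch_{\rho/\mu}V^*\otimes(\det V)^t\cong\Sch_{(t,\mu)}V$, so
\begin{equation}\label{terms}
L_i(U)=\bigoplus_{\mu\subseteq\rho,\ |\mu|=i}A(U)\otimes\Sch_{(t,\mu)}V\otimes\Sch_{\mu'}U.
\end{equation}
The complex $L$ is $GL(V)$-equivariant and functorial in $U$.

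The next result is an instance of the Kostant-type homology formula for tensor representations of the general linear Lie superalgebra (see \cite{CKL}, and \cite{AW} for closely related complexes). We give a direct proof.

\begin{proposition}\label{homL}
The homology of $L$ is zero outside the degrees $(c-1)t$ with $c\ge1$, and
\[
H_{(c-1)t}(L(U))\cong\bigoplus_{\alpha,\beta}\Sch_\lambda V\otimes\Sch_\nu U.
\]
Here $\alpha$ and $\beta$ range over partitions with $l(\alpha)\le c$ and $\beta_1\le c-1$, and
\begin{align*}
\lambda&=(\alpha_1+c-1+t,\ldots,\alpha_c+c-1+t,\ \beta),\\
\nu&=(\alpha_1+c-1,\ldots,\alpha_c+c-1,\ (c-1)^t,\ \beta).
\end{align*}
Moreover, $H_0(L(U))$ is the module $\bigoplus_{a\ge0}\Sym^{t+a}V\otimes\Sym^aU$, on which $A(U)$ acts through the natural map $A(U)\rightarrow\Sym V\otimes\Sym U$.
\end{proposition}

\begin{proof}
By (\ref{terms}), only polynomial representations of $GL(V)$ occur in $L$. Fix a partition $\lambda$ with $l(\lambda)\le v$. The complex $D=\Hom_{GL(V)}(\Sch_\lambda V,L(U))$ consists of polynomial functors of $U$ of degree $|\lambda|-t$. So it suffices to find its homology when $u=\dim U$ is large, and we assume $u\ge v+t$.

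Let $G$ be the Grassmannian of $v$-dimensional quotients of $U$. The surjections form an open subset of $\Hom(U,V^*)$ whose complement has codimension at least two. This subset is a principal $GL(V)$-bundle over $G$, and $V^*$ descends to $\cq$. Hence $D$ is the complex of global sections of
\[
{\mathcal D}=\Sch_\lambda\cq\otimes(\det\cq)^{-t}\otimes\Sch_\rho(U\otimes\co_G\rightarrow\cq).
\]
Each term of ${\mathcal D}$ is a sum of bundles $\Sch_\sigma\cq$ with $\sigma_v\ge -t$. Such a bundle has no higher cohomology by Theorem \ref{bott}, since either $\sigma$ is a partition or $\sigma_v-v$ is one of $-v-1,\ldots,-u$. As $U\otimes\co_G\rightarrow\cq$ is surjective, its Schur complex has homology only in degree $|\rho|=(v-1)t$, where the homology is $\Sch_{\rho'}\crr$. Therefore
\[
H_i(D)\cong H^{(v-1)t-i}\bigl(G,\ \Sch_\lambda\cq\otimes(\det\cq)^{-t}\otimes\Sch_{\rho'}\crr\bigr).
\]

We apply Theorem \ref{bott} again. With $x_i=\lambda_i-t-i$, the relevant sequence is
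\[
x_1,\ldots,x_v;\quad -2,-3,\ldots,-t-1;\quad -v-t-1,\ldots,-u.
\]
Every entry in the third block is smaller than all entries in the first two. So there is cohomology if and only if no $x_i$ lies in the interval $[-t-1,-2]$. Suppose this is so, and let $c$ be the number of $i$ with $x_i\ge-1$. Since $x_1\ge -t-1$, we have $c\ge 1$. The condition on the $x_i$ says that $\lambda_c\ge c-1+t$ and $\lambda_{c+1}\le c-1$. There are $(v-c)t$ inversions, so the homology of $D$ lies in degree $(c-1)t$. Sorting the sequence gives the stated $\nu$.

Finally, the natural surjection from $L_0(U)=A(U)\otimes\Sym^tV$ to $\bigoplus_a\Sym^{t+a}V\otimes\Sym^aU$ kills the image of $L_1(U)$, as the space of generators $\Sch_{(t,1)}V\otimes U$ does not occur in the target. By the case $c=1$ above, the induced map on $H_0$ is an isomorphism.
\end{proof}

Next we convert $A$-modules into $R$-modules. Let $X$ be a direct sum of polynomial functors of $U$. The symmetric group $S_m$ acts, through permutation matrices, on the weight space of weight $(p,\ldots,p)$ in $X(\cc^m)$. Let $\Phi(X)_m$ be the space of coinvariants of this action, and set $\Phi(X)=\bigoplus_{m\ge0}\Phi(X)_m$. The functor $\Phi$ is exact, and Schur--Weyl duality gives
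\begin{equation}\label{pleth}
\dim\Phi(\Sch_\nu)_m=\langle\s_\nu,\h_m[\h_p]\rangle.
\end{equation}

Suppose that $X(U)$ is an $A(U)$-module, naturally in $U$. Let $\epsilon_1,\epsilon_2,\ldots$ be the standard basis vectors. An element $w\in W$ determines an element $w_{m+1}$ of $\Sym^p(V\otimes\epsilon_{m+1})\subseteq A(\cc^{m+1})$. The map $X(\cc^m)\rightarrow X(\cc^{m+1})$, followed by multiplication by $w_{m+1}$, induces a map $\Phi(X)_m\rightarrow\Phi(X)_{m+1}$. These maps commute, because we have taken coinvariants. They make $\Phi(X)$ a graded $R$-module.

\begin{lemma}\label{free}
The $R$-module $\Phi(L_i)$ is free, with generators in degrees at most $i$. Also, $\Phi(H_0(L))\cong E_t$.
\end{lemma}

\begin{proof}
By (\ref{terms}) we have $L_i=A\otimes T$, where $T$ is a homogeneous polynomial functor of degree $i$. The weight space in question is
\[
\bigoplus_{\gamma}T(\cc^m)_\gamma\otimes\Sym^{p-\gamma_1}V\otimes\cdots\otimes\Sym^{p-\gamma_m}V.
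\]
If $\gamma$ has support $I\subseteq[m]$, then $T(\cc^m)_\gamma=T(\cc^I)_\gamma$. Collecting terms by support, we write the weight space as $\bigoplus_IB(I)\otimes W^{\otimes([m]\setminus I)}$, where $B(I)$ depends only on $I$ and is zero for $|I|>i$. Hence
\[
\Phi(L_i)_m=\bigoplus_{a\le i}B([a])_{S_a}\otimes\Sym^{m-a}W,
\]
and $W$ acts by multiplication on the second factor. This proves the first claim.

The weight space of $\Sym^{mp}\cc^m$ of weight $(p,\ldots,p)$ is spanned by the $S_m$-invariant monomial $\epsilon_1^p\cdots\epsilon_m^p$. On $H_0(L)$, the element $w_{m+1}$ acts as $w\otimes\epsilon_{m+1}^p$ by Proposition \ref{homL}. The second claim follows.
\end{proof}

For $c\ge 2$, define the graded $R$-module
\[
Y^c:=\Phi(H_{(c-1)t}(L)).
\]

\begin{theorem}\label{compare}
Let $t,q\ge1$.
\begin{enumerate}
\item Every irreducible constituent of $K_{k,t+qp}(V)$ occurs, for some $c\ge2$, in $\Tor^R_{k-1-(c-1)t}(Y^c,\cc)_{k+q}$.
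\item If $k\le 2t$ then $K_{k,t+qp}(V)\cong\Tor^R_{k-1-t}(Y^2,\cc)_{k+q}$ as $GL(V)$-modules.
\end{enumerate}
\end{theorem}

\begin{proof}
Set $F=\Phi(L)$, and let $F'$ be the kernel of the surjection from $F$ to $H_0(F)=E_t$. We have an exact sequence of hyper-Tor groups
\[
\Tor_k(F,\cc)\rightarrow\Tor_k(E_t,\cc)\rightarrow\Tor_{k-1}(F',\cc)\rightarrow\Tor_{k-1}(F,\cc).
\]
By Lemma \ref{free}, $\Tor_i(F,\cc)=H_i(F\otimes_R\cc)$ is zero in degrees greater than $i$. So (\ref{tor}) gives
\[
K_{k,t+qp}(V)\cong\Tor_{k-1}(F',\cc)_{k+q}.
\]
Since $\Phi$ is exact, the homology of $F'$ consists of the modules $Y^c$, $c\geq 2$, in homological degrees $(c-1)t$. Both claims now follow from the spectral sequence
\[
E^2_{a,b}=\Tor_a(H_b(F'),\cc)\Rightarrow\Tor_{a+b}(F',\cc).
\]
For (2), note that only the row $b=t$ is nonzero in total degrees less than $2t$, and that no differential enters this row, as it is the lowest one.
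\end{proof}

Let us now examine $Y^2$. For $a\ge b\ge0$ and $e\ge0$, set
\[
g_m(a,b,e):=\langle\s_{(a+1,b+1,1^e)},\h_m[\h_p]\rangle.
\]
By Proposition \ref{homL} and (\ref{pleth}), the character of $GL(V)$ on $Y^2_m$ is
\begin{equation}\label{ydef}
\y_{t,m}:=\sum_{a\ge b\ge 0,\ e\ge0}g_m(a,b,t+e)\,\s_{(a+t+1,b+t+1,1^e)}.
\end{equation}
Plethysm coefficients of this shape were studied by T.~Langley and J.~Remmel \cite{LR}, and we use the same kind of specialization. Define polynomials $P_m(x_1,x_2,y)$ by
\[
\sum_{m\ge0}P_mz^m=\frac{\prod_{i=0}^{p-1}(1+zyx_1^ix_2^{p-1-i})}{\prod_{i=0}^{p}(1-zx_1^ix_2^{p-i})}.
\]

\begin{lemma}\label{hook}
For $m\ge1$ we have
\[
\sum_{a,b,e}g_m(a,b,e)\,y^e\,\s_{(a,b)}(x_1,x_2)=\frac{P_m-\h_{mp}(x_1,x_2)-y\,\h_{mp-1}(x_1,x_2)}{(x_1+y)(x_2+y)}.
\]
In particular, $g_m(a,b,e)=0$ unless $e+2\le\min\{m,p\}$, and for $m\ge2$,
\[
g_m(a,b,m-2)=\langle\s_{(a,b)},\e_m[\h_{p-1}]\rangle.
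\]
\end{lemma}

\begin{proof}
Let $\theta$ send a symmetric function to its character on the superspace with even weights $x_1,x_2$ and odd weight $y$. By the hook theorem and the factorization formula of A.~Berele and A.~Regev \cite{BR}, we have $\theta(\s_\nu)=0$ if $\nu_3\ge2$, and
\[
\theta(\s_{(a+1,b+1,1^e)})=(x_1+y)(x_2+y)\,y^e\,\s_{(a,b)}(x_1,x_2).
\]
The only other partition of $mp$ is $(mp)$, which occurs once in $\h_m[\h_p]$. Also, $\theta(\h_n)=\h_n(x_1,x_2)+y\,\h_{n-1}(x_1,x_2)$. Thus the $p^{th}$ symmetric power of our superspace has even weights $x_1^ix_2^{p-i}$ and odd weights $yx_1^ix_2^{p-1-i}$, and $\theta(\h_m[\h_p])=P_m$. This proves the identity. The remaining claims hold because $P_m$ has degree at most $\min\{m,p\}$ in $y$, and its coefficient of $y^m$ is $\e_m[\h_{p-1}](x_1,x_2)$.
\end{proof}

\begin{corollary}\label{van1}
If $j\ge 2p-1$ and $k\le 2(j-p)$ then $H_{k,j}=0$.
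\end{corollary}

\begin{proof}
Take $t=j-p\ge p-1$. Then $Y^2=0$ by (\ref{ydef}) and Lemma \ref{hook}. Now apply Theorem \ref{compare}(2) with $q=1$.
\end{proof}

The modules $Y^c$ with $c\ge3$ are harder to describe. However, the shapes in Proposition \ref{homL} are enough to give the following estimate, which holds for every $k$.

\begin{corollary}\label{row}
Let $t\ge2$. If $\cs^\lambda$ occurs in $H_{k,t+p}$ then
\[
k+\lambda_1\ge\tfrac12(t+2)(p+3)-2.
\]
\end{corollary}

\begin{proof}
Take $\dim V\ge l(\lambda)$ and apply Theorem \ref{compare}(1) with $q=1$, computing Tor with the Koszul complex. We find some $c\ge2$ such that $\Sch_\lambda V$ occurs in $\bigwedge^{k+1-m}W\otimes Y^c_m$, where
\[
m=(c-1)t+2\le k+1.
\]
By Proposition \ref{homL} and the Littlewood--Richardson rule, $\lambda_1\ge\nu_1+t$ for some partition $\nu$ with $\nu_{c+1}=c-1$ and $\Phi(\Sch_\nu)_m\ne0$. The last condition forces $|\nu|=mp$ and $l(\nu)\le m$. Counting the boxes of $\nu$, we get
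\[
mp\le c\nu_1+(m-c)(c-1),
\]
that is, $\nu_1+m\ge m(p+1)/c+c-1$. Since $2m-c(t+2)=(c-2)(t-2)\ge0$, it follows that
\[
k+\lambda_1\ge m-1+\nu_1+t\ge\frac{m}{c}(p+1)+c-2+t\ge\tfrac12(t+2)(p+1)+t.
\]
The right side equals $\frac12(t+2)(p+3)-2$.
\end{proof}

\section{Relating the bottom homology of a hypergraph matching complex to the homology of a smaller one}\label{bottom}

We now show that long first rows in the groups $H_{k',j-p+1}$ delay the appearance of $H_{k,j}$. The idea of filtering Veronese syzygies along a moving hyperplane comes from Park \cite{Pa}, who uses a one-parameter family of hyperplanes. We use all hyperplanes, so that Bott's theorem applies and $\dim V$ drops out of the conclusion.

\begin{lemma}\label{step}
Suppose that $H_{k,j}\ne0$, and that $H_{k',j'}=0$ whenever $k'\le k$ and $j'>j$. Then there exist $k'\ge 0$ and a constituent $\cs^\lambda$ of $H_{k',j-p+1}$ such that
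\[
k'+\lambda_1\le k.
\]
\end{lemma}

\begin{proof}
Set $n=kp+j$, and let $\dim V=N+1$ with $N\ge n+2$. Let $\PP\cong\PP^N$ be the Grassmannian of $N$-dimensional quotients of $V$. In the tautological sequence $0\rightarrow\crr\rightarrow V\otimes\co\rightarrow\cq\rightarrow0$ we have $\crr=\co(-1)$. Let $C$ be the Koszul complex of vector bundles on $\PP$ with terms
\[
\textstyle C_i=\bigwedge^iW\otimes\Sym^{n+1-ip}\cq\otimes\crr^N.
\]

For each $a$ there is an exact sequence
\[
0\rightarrow\Sym^{a-1}V\otimes\crr^{N+1}\rightarrow\Sym^aV\otimes\crr^N\rightarrow\Sym^a\cq\otimes\crr^N\rightarrow0,
\]
and these sequences are compatible with multiplication by $W$. The bundle $\crr^N$ has no cohomology, and the only cohomology of $\crr^{N+1}$ is a one-dimensional $H^N$. So the only cohomology of $C_i$ is
\[
\textstyle H^{N-1}(\PP,C_i)\cong\bigwedge^iW\otimes\Sym^{n-ip}V,
\]
and the induced maps are the Koszul differentials. It follows that the hypercohomology of $C$ satisfies
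\begin{equation}\label{hyper}
{\mathbb H}^{N-1-k}(\PP,C)\cong K_{k,j}(V)\ne0.
\end{equation}

Next consider the exact sequence
\[
0\rightarrow\Sym^{p-1}V\otimes\crr\rightarrow W\otimes\co\rightarrow\Sym^p\cq\rightarrow0.
\]
Its first term acts as zero on $\Sym\cq$. Hence the induced filtrations of the exterior powers of $W\otimes\co$ give a finite filtration of $C$ by subcomplexes. The $a^{th}$ quotient is a Koszul complex for $\cq$, shifted by $a$ and tensored with $\bigwedge^a(\Sym^{p-1}V)\otimes\crr^{N+a}$. Its $i^{th}$ homology sheaf is
\[
\textstyle\bigwedge^a(\Sym^{p-1}V)\otimes K_{i-a,\,n+1-ip}(\cq)\otimes\crr^{N+a}.
\]
By (\ref{hyper}), there exist $0\le a\le i$ such that
\[
H^{N-1-k+i}\bigl(\PP,\ K_{i-a,\,n+1-ip}(\cq)\otimes\crr^{N+a}\bigr)\ne0.
\]

Since $\dim\PP=N$, we have $i\le k+1$. If $i\le k$, then $i-a\le k$ and $n+1-ip>j$, so the bundle is zero by our hypothesis. Thus $i=k+1$. Set $k'=k+1-a$. By Theorem \ref{krw}, some constituent $\cs^\lambda$ of $H_{k',j-p+1}$ satisfies
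\[
H^N(\PP,\Sch_\lambda\cq\otimes\crr^{N+a})\ne0.
\]
By Theorem \ref{bott}, the last entry of the sequence $\lambda_1-1,\ldots,\lambda_N-N,\,a-1$ must exceed all the others. So $a\ge\lambda_1+1$, which is the desired inequality.
\end{proof}

\begin{theorem}\label{van2}
If $j\ge2p+1$ and $H_{k,j}\ne0$ then
\[
k\ge\tfrac12(j-2p+3)(p+3)-2.
\]
\end{theorem}

\begin{proof}
By Theorem \ref{athan}, there is a largest $j_0$ such that $H_{k_0,j_0}\ne0$ for some $k_0\le k$. Then $j_0\ge j$, and Lemma \ref{step} applies to $H_{k_0,j_0}$. Set $t=j_0-2p+1\ge2$, so that $j_0-p+1=t+p$. We obtain a constituent $\cs^\lambda$ of some $H_{k',t+p}$ with $k'+\lambda_1\le k_0$. Corollary \ref{row} now gives
\[
k\ge k_0\ge\tfrac12(t+2)(p+3)-2\ge\tfrac12(j-2p+3)(p+3)-2.\qedhere
\]
\end{proof}

\section{The homology of some hypergraph matching complexes and Quillen complexes}\label{hom}

In our notation, the conjectured lower limit for the nonvanishing of Veronese syzygies (see \cite[Section 7]{EL} and \cite{EEL}) takes the following form.

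\begin{conjecture}[Ein--Lazarsfeld, Ein--Erman--Lazarsfeld]\label{elcon}
For $j\ge1$, we have $H_{k,j}\ne0$ if and only if $k\ge\kappa(j)$.
\end{conjecture}

\begin{theorem}\label{main}
For every $p\ge2$, Conjecture \ref{elcon} holds when $j=2p-1$ and when $j=3p-3$. That is,
\begin{enumerate}
\item $\rh_{k-1}(\M_p(kp+2p-1))\ne0$ if and only if $k\ge2p-1$, and
\item $\rh_{k-1}(\M_p(kp+3p-3))\ne0$ if and only if $k\ge\binom{p+2}{2}-3$.
\end{enumerate}
It also holds for all $j$ when $k\le 2p$.
\end{theorem}

\begin{proof}
We have $\kappa(2p-1)=2p-1$ and $\kappa(3p-3)=\binom{p+2}{2}-3$. By Theorem \ref{eel}, only the vanishing needs proof. Claim (1) follows from Corollary \ref{van1}.

Say $H_{k,3p-3}\ne0$. If $p\ge4$, then $3p-3\ge2p+1$, and Theorem \ref{van2} gives
\[
k\ge\tfrac12p(p+3)-2=\binom{p+2}{2}-3.
\]
For $p=2$ and $p=3$, Corollary \ref{van1} gives $k\ge3$ and $k\ge7$, respectively, as required.

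Finally, let $k\le2p$. If $j\ge2p$, then $H_{k,j}=0$ by Corollary \ref{van1}. If $j\le2p-2$, then $\kappa(j)=\max\{0,j-p+1\}$ and Theorem \ref{athan} applies. The remaining case is (1).
\end{proof}

Thus on every projective space $\PP^N$ we have
\begin{align*}
K_{k,1}(\PP^N,\co(p-1);\co(p))&=0\quad\text{for } k<2p-1,\\
K_{k,2}(\PP^N,\co(p-3);\co(p))&=0\quad\text{for } k<\tbinom{p+2}{2}-3.
\end{align*}

We turn now to representations. Recall the symmetric functions $\y_{t,i}$ defined in (\ref{ydef}), whose coefficients are given by Lemma \ref{hook}.

\begin{theorem}\label{formula}
Let $n=mp+t$ with $1\le t\le p-1$ and $0\le m\le2t+1$. Then the reduced homology of $\M_p(n)$ is zero outside dimensions $m-2$ and $m-1$, and
\begin{align*}
\ch\rh_{m-2}(\M_p(n))&=\sum_{i=t+2}^{m}(-1)^{i-t}\,\e_{m-i}[\h_p]\,\y_{t,i},\\
\ch\rh_{m-1}(\M_p(n))&=\ch\rh_{m-2}(\M_p(n))+\sum_{i=0}^m(-1)^{m-i}\,\e_i[\h_p]\,\h_{n-ip}.
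\end{align*}
\end{theorem}

\begin{proof}
The reduced homology groups of $\M_p(n)$ are the $H_{m-q,t+qp}$ with $0\le q\le m$. If $q\ge2$ then $m-q<2t<t+(q-1)p$, so these groups vanish by Theorem \ref{athan}.

For each $q\ge1$, Theorem \ref{compare}(2) gives
\[
K_{m-q,t+qp}(V)\cong\Tor^R_{m-q-1-t}(Y^2,\cc)_m.
\]
Hence $\Tor_a^R(Y^2,\cc)_m=0$ for $a<m-t-2$. The same is true for $a>m-t-2$, because $Y^2_i=0$ for $i<t+2$ by Lemma \ref{hook}. So the Koszul complex with terms $\bigwedge^aW\otimes Y^2_{m-a}$ has homology only at $a=m-t-2$, where the homology is $K_{m-1,t+p}(V)$. Taking its Euler characteristic gives the first formula. The second follows from the Hopf trace formula, since the chain space of $\M_p(n)$ in dimension $i-1$ has Frobenius characteristic $\e_i[\h_p]\h_{n-ip}$ (see \cite[Section 5]{SW}).
\end{proof}

The case $m=t+2$, together with Lemma \ref{hook}, identifies the first nonzero group $H_{k,t+p}$.

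\begin{corollary}
For $1\le t\le p-2$, we have
\[
\ch H_{t+1,t+p}=\sum_{a\ge b\ge0}\langle\s_{(a,b)},\e_{t+2}[\h_{p-1}]\rangle\,\s_{(a+t+1,b+t+1)}.
\]
\end{corollary}

Say $p$ is an odd prime. The {\it Quillen complex} $\Delta{\mathcal A}_p(S_n)$ is the order complex of the poset of nontrivial elementary abelian $p$-subgroups of $S_n$. Let $\f_p$ be the Frobenius characteristic of the permutation representation of $S_p$ on its Sylow $p$-subgroups. Write $n=mp+t$ with $m\ge1$ and $0\le t<p$. It is shown in \cite[Theorems 4.3 and 4.7]{SW} that for $0\le i\le p-3$,
\begin{equation}\label{quillen}
\ch\rh_{m-1-i}(\Delta{\mathcal A}_p(S_n))=\sum_{k=0}^{m-i}(\ch H_{k,t+ip})\ \e_{m-i-k}[\f_p-\h_p].
\end{equation}
When $t\ge1$ and $m\le2t+1$, Theorem \ref{formula} makes every term on the right explicit. Corollary \ref{van1} and Theorem \ref{van2} give the following result.

\begin{corollary}
With $p,n,m,t,i$ as in {\rm(\ref{quillen})}, set $j=t+ip$. Then $\rh_{m-1-i}(\Delta{\mathcal A}_p(S_n))=0$ if either
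\begin{itemize}
\item $j\ge2p-1$ and $m-i\le2(j-p)$, or
\item $j\ge2p+1$ and $m-i<\frac12(j-2p+3)(p+3)-2$.
\end{itemize}
\end{corollary}

Our method also applies to products of projective spaces. A standard graded algebra has {\it property $N_k$} if its groups $\Tor_i(-,\cc)_{i+q}$, taken over the symmetric algebra of its degree one part, vanish for $i\le k$ and $q\ge2$. The next result improves the bound $1+\min_sp_s$ of \cite{BCR2}.

\begin{theorem}
Let $p_1,\ldots,p_r\ge2$, and let $V_1,\ldots,V_r$ have dimension at least two. Then the Segre--Veronese ring $\bigoplus_m\bigotimes_s\Sym^{mp_s}V_s$ has property $N_k$ for $k=2\min_sp_s$.
\end{theorem}

\begin{proof}
Let $L^{(s)}(U_s)$ be the complex of Section \ref{schur} for $V_s$ and $t=p_s$, and let $L$ be the tensor product of these complexes. Define $\Phi$ in degree $m$ by setting each $U_s=\cc^m$, passing to weight $(p_s,\ldots,p_s)$ for each $s$, and taking coinvariants for the diagonal action of $S_m$. The proof of Lemma \ref{free}, with $I$ the union of the supports of the $r$ weights, shows that $\Phi(L_i)$ is free over $\Sym(\bigotimes_s\Sym^{p_s}V_s)$ with generators in degrees at most $i$. It also shows that $E=\Phi(H_0(L))$ has components $E_m=\bigotimes_s\Sym^{(m+1)p_s}V_s$.

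Let $0<i<k$. By Proposition \ref{homL} and the K\"unneth formula, each summand of $H_i(L)$ has one factor $H_{p_s}(L^{(s)})$, and its other factors are zeroth homology groups. The group $S_m$ acts trivially on the weight spaces of those other factors. The weight space of $H_{p_s}(L^{(s)})$ has no nonzero coinvariants, by Lemma \ref{hook}. Hence $H_i(\Phi(L))=0$.

Thus $\Phi(L_k)\rightarrow\cdots\rightarrow\Phi(L_0)$ is the beginning of a free resolution of $E$, and $\Tor_i(E,\cc)_{i+q-1}=0$ for $i\le k$ and $q\ge2$. For $q\ge 2$, the three-term Koszul complex which computes this group also computes $\Tor_i(-,\cc)_{i+q}$ for the Segre--Veronese ring.
\end{proof}

The table below lists all the nonzero groups $\rh_{m-2}(\M_p(n))$ given by Theorem \ref{formula} for $p\le5$. Its first line agrees with the table in \cite{SW}.

\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{|c|c|c||c|}
\hline p&n&m-2&\rh_{m-2}(\M_p(n))\\ \hline\hline
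3&10&1&\cs^{(5,5)}\\ \hline
4&13&1&\cs^{(8,5)}\\ \hline
4&18&2&\cs^{(9,9)}\\ \hline
4&22&3&\bigoplus_{i=1}^4\cs^{(13-i,9,i)}\\ \hline
5&16&1&\cs^{(11,5)}\oplus\cs^{(9,7)}\\ \hline
5&22&2&\cs^{(13,9)}\\ \hline
5&27&3&\cs^{(14,13)}\oplus\bigoplus_{b=0}^{3}\bigoplus_{i=1}^{5-b}\cs^{(18-b-i,9+b,i)}\\ \hline
5&28&3&\cs^{(14,14)}\\ \hline
5&33&4&\bigoplus_{i=1}^5\cs^{(19-i,14,i)}\\ \hline
5&38&5&\ch=\e_2[\h_5]\s_{(14,14)}-\h_5\s_{(19,14)}\\
&&&{}+\s_{(24,14)}+\s_{(22,16)}+\s_{(20,18)}\\ \hline
\end{array}
\]

The hypothesis $m\le2t+1$ in Theorem \ref{formula} cannot be relaxed to $m\le 2t+2$. For $t=p-1$ and $m=2p$, the first formula would give zero, contrary to Theorem \ref{main}(1). For $p=3$ and $n=13$, it would give $\s_{(7,5,1)}+\s_{(6,5,2)}+\s_{(5,5,3)}$, while the table in \cite{SW} shows that $\rh_2(\M_3(13))$ also contains $\cs^{(7,3,3)}$.

\end{document}
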